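# A short proof of the Sur–Candès theorem by Gaussian domination

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sur and Candès determined the bias and variance of the logistic maximum likelihood estimator when the number of features is proportional to the sample size. We prove their theorem from one elementary finite-sample inequality: an explicit combination of the fitted values and the residuals has density at most $5\sqrt p$ times the standard Gaussian density. This vector therefore obeys the law of large numbers, and the score equations converge to the Sur–Candès equations. The proof gives almost sure convergence in the whole existence region. The existence of the estimator and the solvability of the limiting equations come out of the same argument. We also derive the limit laws of the null coordinates and of the likelihood ratio. No message passing, min–max comparison theorem or limiting spectral distribution is used.

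## 1. Introduction

### The theorem

Let $\rho(t)=\log(1+e^t)$. We observe $n$ independent pairs with
$$X_i\sim N(0,n^{-1}I_p),\qquad y_i\in\{0,1\},\qquad \mathbb P(y_i=1\mid X_i)=\rho'(X_i\cdot\beta).$$
Here $\beta=\beta(n)$ is deterministic, $p/n\to\kappa>0$, and $\gamma_n:=|\beta|/\sqrt n\to\gamma\ge0$. The maximum likelihood estimator (MLE) $\hat\beta$ minimizes
$$\ell(b)=\sum_{i=1}^n\{\rho(X_i\cdot b)-y_i\,X_i\cdot b\}.$$

Let $Z$ be standard normal, with density $\varphi$. Let $V$ be independent of $Z$, with density $2\rho'(-\gamma t)\varphi(t)$. This is the negative of the variable $V$ in [1]. The condition $\gamma<g_{\rm MLE}(\kappa)$ of [1] reads
$$\kappa<\kappa_c:=\inf_{t\in\mathbb R}\mathbb E(Z+tV)_+^2. \tag{1}$$
Taking $t=0$ shows that $\kappa_c\le1/2$.

For $\lambda\ge 0$, the map $\operatorname{prox}_{\lambda\rho}$ is the inverse of $t\mapsto t+\lambda\rho'(t)$. It is increasing and 1-Lipschitz. The Sur–Candès system is
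$$
\begin{aligned}
\kappa^2\sigma^2&=\mathbb E\big[2\rho'(Q_1)\,\big(\lambda\rho'(\operatorname{prox}_{\lambda\rho}Q_2)\big)^2\big],\\
0&=\mathbb E\big[\rho'(Q_1)\,Q_1\,\lambda\rho'(\operatorname{prox}_{\lambda\rho}Q_2)\big],\\
1-\kappa&=\mathbb E\left[\frac{2\rho'(Q_1)}{1+\lambda\rho''(\operatorname{prox}_{\lambda\rho}Q_2)}\right],
\end{aligned}\tag{2}
$$
where $Q_1=-\gamma Z'$, $Q_2=\alpha\gamma Z'+\sqrt\kappa\,\sigma Z$, and $Z'$ is an independent copy of $Z$. When $\gamma=0$, the unknown $\alpha$ does not occur, and $\alpha_\star$ below may be any real number.

**Theorem 1.** *Assume (1).*

**(a)** *System (2) has a unique solution $(\alpha_\star,\sigma_\star,\lambda_\star)$ with $\sigma_\star,\lambda_\star>0$. Almost surely, the MLE exists for all large $n$.*

**(b)** *Suppose the empirical distribution of the $\beta_j$ converges weakly to a law $\Pi$, and $p^{-1}|\beta|^2\to\int t^2\,d\Pi(t)<\infty$. Then almost surely, for every continuous $\psi$ of at most quadratic growth,*
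$$\frac1p\sum_{j=1}^p\psi(\hat\beta_j-\alpha_\star\beta_j,\ \beta_j)\longrightarrow\mathbb E\,\psi(\sigma_\star Z,\bar\beta),$$
*where $\bar\beta\sim\Pi$ is independent of $Z$. This includes all pseudo-Lipschitz $\psi$ of order 2.*

**(c)** *If $J$ is a set of a fixed number $q$ of indices and $\beta_J=0$, then $\hat\beta_J\Rightarrow N(0,\sigma_\star^2I_q)$.*

**(d)** *For such $J$, the statistic $\Lambda=\min_{b_J=0}\ell(b)-\min_b\ell(b)$ satisfies $2\Lambda\Rightarrow(\kappa\sigma_\star^2/\lambda_\star)\chi_q^2$.*

Part (b) is the main theorem of [1], numbered Theorem 2 there. Parts (c) and (d) are its Theorems 3 and 4.

### Previous proofs

*Message passing.* Sur and Candès [1] construct an approximate message passing algorithm, apply the state evolution theorem of [4], and prove that the iterates converge to the MLE. Parts (c) and (d) use a further leave-one-out analysis, building on [3]. The threshold (1) comes from [2]. For $\gamma>0$, the solvability of (2) was observed numerically in [1]. Koriyama and Bellec [8] later proved it by convex optimization in a Hilbert space.

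*Gaussian comparison.* The shortest earlier route I know is that of Salehi, Abbasi and Hassibi [5], through the convex Gaussian min–max theorem [6]. Their statement gives convergence in probability and assumes that the limiting system has a unique solution. Sterzinger [7] points out that the compactness and localization steps are not completed in [5]. He carries them out, with almost sure convergence, for a penalized likelihood, and explicitly leaves out the MLE. A complete proof on this route needs the comparison theorem, an a priori bound on the estimator, a reduction to a scalar saddle point problem, and a passage from optimal values to optimizers.

*Counting critical points.* Maillard, Ben Arous and Biroli [10] and Asgari, Montanari and Saeed [11] apply the Kac–Rice formula to empirical risks. The latter obtain sharp asymptotics for a large class of convex problems, including multinomial regression. They estimate the Hessian determinant by random matrix theory and then analyze a rate function on probability measures.

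### What is new

The statement of Theorem 1 is due to these authors. The contribution here is the proof, and in particular Lemma 2, which to my knowledge is new.

Like [10, 11], the lemma starts from a Kac–Rice count, which we derive directly. The new observation is that the expected Hessian determinant need not be evaluated asymptotically. By Cauchy–Binet, it is a constant multiple of one term in the Jacobian of an explicit injective map. A change of variables absorbs it and leaves the Gaussian density.

After that, (a)–(c) need only the law of large numbers, a subsequence argument and rotational invariance. We do not use the results of [2] or [8], or any quantitative lower bound on the curvature of the likelihood. The proof of (a)–(c) occupies Sections 2–4. Section 5 is needed only for (d).

Several ideas are borrowed. That fitted values plus a multiple of the residuals should look Gaussian is familiar from [12] and [1]. The geometry of Lemma 2 is in the spirit of the Steiner and Crofton formulas [13]. Conditioning on the signal direction appears in [2, 5], and our use of rotational invariance follows Zhao, Sur and Candès [9].

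### Notation and standard tools

For vectors, $|x|$ is the Euclidean norm, $\langle x,x'\rangle_n=x\cdot x'/n$ and $\|x\|_n=|x|/\sqrt n$. For random variables, $\|\cdot\|$ is the $L^2$ norm. Scalar functions act on vectors coordinatewise. A standard Gaussian matrix has independent $N(0,1)$ entries.

We use Hoeffding's inequality and the exponential tail bounds for chi-square variables. We also use the equivalence of the following modes of convergence, for laws on $\mathbb R^2$ with finite second moment [14, Definition 6.8 and Theorem 6.9]:

- weak convergence together with convergence of the second moment;
- convergence of the integrals of all continuous functions of at most quadratic growth;
- convergence in the Wasserstein distance $W_2$.

## 2. Gaussian domination

Let $F:\mathbb R^n\to\mathbb R$ be smooth with positive definite Hessian. Fix $v\in\mathbb R^n$, and let $G$ be an $n\times(k+1)$ standard Gaussian matrix, where $k\ge1$.

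Let $\Omega$ be the event that $(v,G)$ has full column rank and that $(a,b)\mapsto F(av+Gb)$ has a minimizer $(\hat a,\hat b)$ with
$$\hat b\ne0,\qquad \hat u:=\nabla F(\hat av+G\hat b)\neq0.$$
On $\Omega$, put
$$g=\frac{G\hat b}{|\hat b|}+\sqrt k\,\frac{\hat u}{|\hat u|}. \tag{3}$$

**Lemma 2.** *Let $\zeta\sim N(0,I_n)$. For every Borel set $\mathcal B\subset\mathbb R^n$,*
$$\mathbb P(\Omega,\ g\in\mathcal B)\le5\sqrt k\ \mathbb P(\zeta\in\mathcal B).$$

**Proof.** *Step 1: minimizing over a plane.* Let $\mathcal H$ be the set of vectors $h$, linearly independent of $v$, for which $F$ attains its minimum on $\operatorname{span}(v,h)$ at a point
$$z=av+sh\qquad\text{with}\qquad s>0,\qquad u:=\nabla F(z)\ne0.$$
This point is determined by the equations $u\cdot v=u\cdot h=0$. Their Jacobian in $(a,s)$ is positive definite. By the implicit function theorem, $\mathcal H$ is open, and $a,s,z,u$ and $\nu:=u/|u|$ are smooth functions of $h$.

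Let $L$ and $M$ be the Jacobian matrices of $z(h)$ and $\nu(h)$. Put
$$P=I-\nu\nu^\top,\qquad S=PMP.$$
By the chain rule, $M=P\,\nabla^2F(z)L/|u|$, and $Lx-sx\in\operatorname{span}(v,h)$ for every $x$.

Differentiate $u\cdot v=u\cdot h=0$ in a direction $x\perp\nu$. This shows that $\nabla^2F(z)Lx$ is orthogonal to both $v$ and $h$. Hence, for $x,x'\perp\nu$,
$$x'\cdot Sx=\frac{x'\cdot\nabla^2F(z)Lx}{|u|}=\frac{Lx'\cdot\nabla^2F(z)Lx}{s|u|}.$$
So $S$ is symmetric and positive semidefinite, and
$$x\cdot Sx>0\qquad\text{if } x\perp\nu\text{ and }x\notin\operatorname{span}(v,h). \tag{4}$$

*Step 2: a change of variables.* Define $T(h)=h+\sqrt k\,\nu(h)$ on $\mathcal H$.

This map is injective. Indeed, suppose $T(h)=T(h')$, use primes for quantities evaluated at $h'$, and assume without loss of generality that $F(z')\le F(z)$. Convexity gives $0\ge u\cdot(z'-z)=s'\,u\cdot h'$. Therefore
$$\sqrt k=\nu\cdot T(h)=\nu\cdot T(h')\le\sqrt k\,\nu\cdot\nu'.$$
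Thus $\nu=\nu'$, and so $h=h'$.

Let $e_k(S)$ be the $k$th elementary symmetric polynomial of the eigenvalues of $S$. Since $M=PM$ and $S$ is positive semidefinite,
$$\det dT=\det(I+\sqrt k\,M)=\det(I+\sqrt k\,S)\ge k^{k/2}e_k(S).$$
Also $|T(h)|^2=|h|^2+k$, so the density $\varphi_n$ of $\zeta$ satisfies $\varphi_n(h)=e^{k/2}\varphi_n(T(h))$. Changing variables gives
$$\int_{T^{-1}\mathcal B}e_k(S(h))\,\varphi_n(h)\,dh\le(e/k)^{k/2}\,\mathbb P(\zeta\in\mathcal B). \tag{5}$$

*Step 3: counting the minimizer.* By outer regularity we may assume that $\mathcal B$ is open. For $\theta$ in the unit sphere $\mathbb S^k\subset\mathbb R^{k+1}$, let the columns of $E_\theta$ be an orthonormal basis of $\theta^\perp$. Put $h=G\theta$ and $H=GE_\theta$. When $h\in\mathcal H$, put
$$Y(\theta)=H^\top\nu(h)\in\mathbb R^k,\qquad \Delta(\theta)=\det\big(H^\top S(h)H\big)\ge0.$$
Neither $|Y|$ nor $\Delta$ depends on the choice of basis. With $\omega_\varepsilon$ the volume of the $\varepsilon$-ball in $\mathbb R^k$, define
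$$I_\varepsilon=\frac1{\omega_\varepsilon}\int_{\mathbb S^k}\mathbf 1\{G\theta\in T^{-1}\mathcal B,\ |Y(\theta)|<\varepsilon\}\,\Delta(\theta)\,d\theta .$$

Suppose that $\Omega$ occurs and $g\in\mathcal B$. At $\hat\theta=\hat b/|\hat b|$ we have $h\in\mathcal H$, $T(h)=g$ and, by optimality, $G^\top\nu(h)=0$. Choose $E_\theta$ smoothly near $\hat\theta$. Then $Y(\hat\theta)=0$, and the derivative of $Y$ at $\hat\theta$, in the basis $E_{\hat\theta}$, is
$$H^\top MH=H^\top SH.$$
This matrix is positive definite by (4) and the full rank of $(v,G)$. By the inverse function theorem, the part of $\{|Y|<\varepsilon\}$ near $\hat\theta$ shrinks to $\hat\theta$ and has area $(1+o(1))\,\omega_\varepsilon/\Delta(\hat\theta)$. Consequently
$$\mathbf 1\{\Omega,\ g\in\mathcal B\}\le\liminf_{\varepsilon\to0}I_\varepsilon. \tag{6}$$

Now fix $\theta$. Then $h$ and $H$ are independent and standard Gaussian. Given $h$, the vector $Y=H^\top\nu$ has law $N(0,I_k)$. It is independent of $PH$, and hence of $\Delta$. Therefore
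$$\mathbb P(|Y|<\varepsilon\mid h)\le(2\pi)^{-k/2}\omega_\varepsilon,\qquad \mathbb E[\Delta\mid h,Y]=k!\,e_k(S(h)).$$
For the second formula, diagonalize $S$, apply Cauchy–Binet, and use that a $k\times k$ standard Gaussian matrix has mean square determinant $k!$.

Combining (6), Fatou's lemma, Fubini's theorem and (5), we obtain
$$\mathbb P(\Omega,\ g\in\mathcal B)\le|\mathbb S^k|\,(2\pi)^{-k/2}\,k!\,(e/k)^{k/2}\ \mathbb P(\zeta\in\mathcal B).$$
Here $|\mathbb S^k|=2\pi^{(k+1)/2}/\Gamma(\frac{k+1}2)$. By the duplication formula, the constant equals $2\,\Gamma(\frac k2+1)(2e/k)^{k/2}$. By Stirling's formula, this is at most $2\sqrt{\pi k}\,e^{1/(6k)}\le5\sqrt k$. ∎

## 3. The limiting equations

For $a\in\mathbb R$ and $s,\lambda\ge0$, put $W=\operatorname{prox}_{\lambda\rho}(aV+sZ)$ and $U=\rho'(W)\in(0,1)$. Thus $W+\lambda U=aV+sZ$. Consider the equations
$$\mathbb E[UV]=0,\qquad \mathbb E[UZ]=\sqrt\kappa\,\|U\|,\qquad \lambda\|U\|=\sqrt\kappa\,s. \tag{7}$$
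Every solution has $s>0$, since otherwise $U$ is independent of $Z$ and the second equation fails. The third equation then gives $\lambda>0$.

**Lemma 3.** *Under the substitution $a=\alpha\gamma$, $s=\sqrt\kappa\,\sigma$, system (2) with $\sigma,\lambda>0$ is equivalent to (7). System (7) has at most one solution.*

**Proof.** The weight $2\rho'(Q_1)$ changes the law of $Z'$ into that of $V$. So (2) says
$$\lambda\|U\|=\sqrt\kappa\,s,\qquad \gamma\,\mathbb E[UV]=0,\qquad \kappa=\mathbb E\frac{\lambda\rho''(W)}{1+\lambda\rho''(W)}.$$
By Gaussian integration by parts, the last expectation equals $(\lambda/s)\,\mathbb E[UZ]$. This proves the equivalence when $\gamma>0$. When $\gamma=0$, the variable $V$ is centered, and $U$ is strictly monotone in $V$ unless $a=0$. So $\mathbb E[UV]=0$ says exactly that $a=0$, and the equivalence holds again.

Take two solutions of (7), the second marked by primes. Then
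$$\mathbb E[UW']=a'\,\mathbb E[UV]+s'\,\mathbb E[UZ]-\lambda'\,\mathbb E[UU']=\lambda'\big(\|U\|\|U'\|-\mathbb E[UU']\big)\ge0.$$
The same computation gives $\mathbb E[U'W]\ge0$ and $\mathbb E[UW]=\mathbb E[U'W']=0$. Hence $\mathbb E[(U-U')(W-W')]\le0$.

Since $\rho'$ is strictly increasing, $W=W'$ and $U=U'$ almost surely. It follows that $(a-a')V+(s-s')Z=(\lambda-\lambda')U$ is bounded. As $(V,Z)$ has full support in $\mathbb R^2$, this forces $a=a'$ and $s=s'$, and then $\lambda=\lambda'$. ∎

## 4. Proof of Theorem 1(a)–(c)

### Step 1. Coordinates

Let $A$ be the matrix with rows $(1-2y_i)\sqrt n\,X_i^\top$, and put
$$F_\eta(z)=\sum_{i=1}^n\{\rho(z_i)-\eta z_i\}.$$
Since $\rho(t)-t=\rho(-t)$, we have $\ell(b)=F_0(Ab/\sqrt n)$.

Let $\mu=\beta/|\beta|$. If $\beta=0$, take any unit vector $\mu$, with $\mu_J=0$ in part (c). Complete $\mu$ to an orthogonal matrix $(\mu,O)$, and put $v=A\mu$ and $G=AO$. Then
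$$\ell\big(\sqrt n(a\mu+Ob)\big)=F_0(av+Gb).$$

The label $y_i$ depends on $X_i$ only through $X_i\cdot\mu$. So $G$ is standard Gaussian and independent of $v$. The $v_i$ are independent with density $2\rho'(-\gamma_nt)\varphi(t)$, and $v_i^2\sim\chi_1^2$. We take $n$ large enough that $3\le p<n$, and put $k=p-2$. Almost surely, $(v,G)$ has full column rank and its range does not contain $\mathbf 1=(1,\dots,1)$.

### Step 2. A negligible tilt

We do not yet know that the MLE exists, so we tilt the loss slightly. The tilt is a vanishing case of the penalty studied in [7]. For $0<\eta<1/2$,
$$\rho(t)-\eta t\ge\tfrac12t_++\eta\,(-t)_+. \tag{8}$$
Hence $f_\eta(a,b)=F_\eta(av+Gb)$ has a unique minimizer $w_\eta$, characterized by $\nabla f_0(w_\eta)=\eta\,(v,G)^\top\mathbf 1$.

Fix $n$ and let $\eta\downarrow0$. If $f_0$ has a minimizer $w_0$, then $w_\eta\to w_0$ by the inverse function theorem. Otherwise $|w_\eta|\to\infty$, because any finite limit point would be a critical point of $f_0$. We can therefore choose deterministic $\eta_n\in(0,1/n)$ such that, with probability at least $1-n^{-2}$,
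$$\text{either}\quad|w_{\eta_n}|\ge n,\qquad\text{or}\quad w_0\text{ exists and }|w_0-w_{\eta_n}|\le1/n. \tag{9}$$
By Borel–Cantelli, almost surely (9) holds for all large $n$. Write
$$w_{\eta_n}=(a_n,b_n),\qquad s_n=|b_n|,\qquad z=a_nv+Gb_n,\qquad u=\rho'(z)-\eta_n\mathbf 1.$$

The only critical point of $F_{\eta_n}$ is a nonzero multiple of $\mathbf 1$, so $u\ne0$ almost surely. Also $b_n\neq0$ almost surely. Indeed, the gradient of $F_{\eta_n}$ at its minimizer on the line $\mathbb Rv$ is nonzero and independent of $G$, so it is almost surely not annihilated by $G^\top$.

Define $g$ by (3), and put $\lambda_n=\sqrt k\,s_n/|u|$. These definitions and the score equations $v\cdot u=0$, $G^\top u=0$ give
$$z+\lambda_nu=a_nv+s_ng, \tag{10}$$
$$\langle u,v\rangle_n=0,\qquad\langle u,g\rangle_n=\sqrt{k/n}\,\|u\|_n,\qquad\lambda_n\|u\|_n=\sqrt{k/n}\,s_n. \tag{11}$$
Equations (11) are the exact empirical form of (7).

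### Step 3. The law of large numbers

Let $\zeta\sim N(0,I_n)$ be independent of $v$. Lemma 2, applied conditionally on $v$, shows that the law of $(v,g)$ is at most $5\sqrt k$ times the law of $(v,\zeta)$.

Fix $\varepsilon>0$ and a bounded continuous $f$. Since $\mathbb Ef(v_1,\zeta_1)\to\mathbb Ef(V,Z)$, Hoeffding's inequality and the chi-square tail bounds show that the events
$$\Big|\frac1n\sum_if(v_i,\zeta_i)-\mathbb Ef(V,Z)\Big|>\varepsilon,\qquad\big|\|v\|_n^2+\|\zeta\|_n^2-2\big|>\varepsilon$$
have exponentially small probability. The same is then true with $g$ in place of $\zeta$. Apply Borel–Cantelli with a countable family of functions $f$ that determines weak convergence. Almost surely,
$$\frac1n\sum_{i=1}^n\delta_{(v_i,g_i)}\longrightarrow\operatorname{Law}(V,Z)\quad\text{in }W_2. \tag{12}$$

The next two steps are deterministic. Fix an outcome for which (12) holds and (9)–(11) hold for all large $n$.

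### Step 4. The triple $(a_n,s_n,\lambda_n)$ is bounded

Suppose that $R_n=(a_n^2+s_n^2)^{1/2}\to\infty$ along a subsequence. Passing to a further subsequence, we may assume $(a_n,s_n)/R_n\to(a,s)$. By (10) and (11),
$$\|av+sg-z/R_n\|_n\to\sqrt\kappa\,s.$$

From (8) and $F_{\eta_n}(z)\le F_{\eta_n}(0)$ we get $n^{-1}\sum_i(z_i)_+\le2\log2$. So for each fixed $m>0$, the 1-Lipschitz function $c(t)=\min(t_+,m)$ satisfies
$$\|c(z/R_n)\|_n^2\le 2m\log 2/R_n\to0.$$
Together with (12), these two limits give $\|c(aV+sZ)\|\le\sqrt\kappa\,s$. Letting $m\to\infty$,
$$\mathbb E(aV+sZ)_+^2\le\kappa s^2.$$
If $s>0$, this contradicts (1). If $s=0$, then $a=\pm1$, and it contradicts the fact that $V$ takes both signs. Thus $(a_n,s_n)$ is bounded.

By (10) and (11), $\|z\|_n\le C$ for some $C$. At least half of the $z_i$ therefore lie in $[-2C,2C]$, so $\liminf\|u\|_n>0$. By (11), $\lambda_n$ is bounded.

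### Step 5. Passing to the limit

Suppose $(a_n,s_n,\lambda_n)\to(a,s,\lambda)$ along a subsequence. By (10),
$$\|z+\lambda\rho'(z)-av-sg\|_n\to0.$$
Applying the Lipschitz maps $\operatorname{prox}_{\lambda\rho}$ and $\rho'$ gives
$$\big\|u-\rho'\big(\operatorname{prox}_{\lambda\rho}(av+sg)\big)\big\|_n\to0.$$
By (12), equations (11) converge to equations (7). In particular, (7) has a solution. By Lemma 3 it is unique, so the whole sequence converges:
$$(a_n,s_n,\lambda_n)\to(\alpha_\star\gamma,\ \sqrt\kappa\,\sigma_\star,\ \lambda_\star),\qquad\|u\|_n\to\kappa\sigma_\star/\lambda_\star. \tag{13}$$

Since $|w_{\eta_n}|$ is bounded, (9) shows that for all large $n$ the MLE exists and
$$\big|\hat\beta-\sqrt n\,(a_n\mu+Ob_n)\big|\le n^{-1/2}. \tag{14}$$
This proves (a).

### Step 6. Rotational invariance

The law of $(v,G)$ is unchanged when $G$ is multiplied on the right by an orthogonal matrix. So $b_n/s_n$ is uniform on the unit sphere of $\mathbb R^{p-1}$. On an enlarged probability space, take $\xi_0\sim N(0,1)$ and $\chi\sim\chi_{p-1}$, independent of each other and of the data. Then
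$$\xi:=\xi_0\mu+\chi\,Ob_n/s_n\sim N(0,I_p),$$
and (14) becomes
$$\hat\beta=\sqrt n\,a_n\mu+\frac{\sqrt n\,s_n}{\chi}(\xi-\xi_0\mu)+O(n^{-1/2}), \tag{15}$$
with the error measured in Euclidean norm.

By (13) and the tail bounds, almost surely $\sqrt n\,s_n/\chi\to\sigma_\star$, $\xi_0/\sqrt n\to0$ and $|\xi|^2/p\to1$. Since $\mu_J=0$, restricting (15) to $J$ proves (c).

Since $\beta=\sqrt n\,\gamma_n\mu$ and $a_n-\alpha_\star\gamma_n\to0$, equation (15) also gives
$$p^{-1/2}\,|\hat\beta-\alpha_\star\beta-\sigma_\star\xi|\to0\quad\text{almost surely}. \tag{16}$$

Now make the assumptions of (b). For bounded continuous $f$, the function $t\mapsto\mathbb Ef(\sigma_\star Z,t)$ is bounded and continuous. Hoeffding's inequality therefore gives
$$\frac1p\sum_{j=1}^pf(\sigma_\star\xi_j,\beta_j)\to\mathbb Ef(\sigma_\star Z,\bar\beta)\quad\text{almost surely}.$$
The second moments converge too. So the empirical law of $(\sigma_\star\xi_j,\beta_j)$ converges almost surely in $W_2$ to the law of $(\sigma_\star Z,\bar\beta)$. By (16), so does the empirical law of $(\hat\beta_j-\alpha_\star\beta_j,\beta_j)$. This proves (b). ∎

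**Remark.** The other side of the phase transition of [2] also follows. Let $0<\kappa<1$, without assuming (1), and apply Lemma 2 to $F_0$ itself. Whenever the MLE exists, $u=\rho'(z)$ has positive entries, so (11) gives $\sqrt{k/n}\le\|(g+tv)_+\|_n$ for all $t$. By Step 3, almost surely this can happen for infinitely many $n$ only if $\kappa\le\kappa_c$.

## 5. Proof of Theorem 1(d)

As in [3], we approximate the profile likelihood by a quadratic. We do not compute its curvature, because part (c) determines it. We use two further textbook facts.

- **Hotelling's ratio** [16, Theorem 3.2.12]. If $x\in\mathbb R^d$ and $N\in\mathbb R^{m\times d}$ are independent and standard Gaussian, with $m\ge d$, then $x^\top(N^\top N)^{-1}x$ is distributed as a ratio $\chi_d^2/\chi^2_{m-d+1}$ of independent variables.
- **The convexity lemma** [15]. If random convex functions on $\mathbb R^q$ converge pointwise in probability to a finite deterministic function, then they converge uniformly on compact sets in probability.

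Let $\Xi$ consist of the columns of $A$ indexed by $J$, and let $B$ consist of the other $d=p-q$ columns. Since $\beta_J=0$, the matrix $\Xi$ is standard Gaussian and independent of $B$. Below, $c$ and $C$ denote positive deterministic constants.

Apply Section 4 to the reduced model. With probability tending to one, $F_0$ has a minimizer $z$ on $\operatorname{range}(B)$, and with $u=\rho'(z)$,
$$B^\top u=0,\qquad\|z\|_n\le C,\qquad\|u\|_n=r+o_P(1),\qquad r:=\kappa\sigma_\star/\lambda_\star.$$
Here we used (10), (11) and (13). By (9), removing the tilt moves $z$ by at most $n^{-3/2}\|B\|_{\rm Frobenius}=o_P(1)$ in the norm $\|\cdot\|_n$. Put
$$D=\operatorname{diag}(\rho''(z_i)),\qquad K=B(B^\top DB)^{-1}B^\top,\qquad R=D-DKD,\qquad\tau_n=\frac{\operatorname{tr}R}{n}.$$
The matrix $D^{1/2}KD^{1/2}$ is an orthogonal projection of rank $d\le n/2$. In particular, $0\preceq R\preceq I/4$.

**Two bounds.** With probability tending to one,
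$$\tau_n\ge c,\qquad\max_iK_{ii}\le C. \tag{17}$$
Indeed, since $\|z\|_n\le C$, there is a set $\mathcal I$ of $m=\lceil3n/4\rceil$ indices on which $D_{ii}\ge c$. The first bound follows from
$$\operatorname{tr}R=\sum_iD_{ii}(1-D_{ii}K_{ii})\ge c(m-d).$$

For the second bound, let $B_i^\top$ be the $i$th row of $B$, and let $B_{\mathcal I}$ consist of the rows in $\mathcal I$. Then
$$c\,K_{ii}\le B_i^\top(B_{\mathcal I}^\top B_{\mathcal I})^{-1}B_i.$$
The right side is at most 1 if $i\in\mathcal I$. It does not depend on the signs of the rows, so for a fixed $\mathcal I$ and $i\notin\mathcal I$ it has law $\chi_d^2/\chi_{m-d+1}^2$. Since $m-d\ge n/4$, this ratio exceeds a sufficiently large constant with probability at most $3^{-n}$. A union bound over at most $n2^n$ pairs $(i,\mathcal I)$ proves (17).

All these events depend only on $B$. We condition on them from now on.

**The profile likelihood.** The convex function
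$$\Phi_n(t)=\inf_bF_0\big(Bb+\Xi t/\sqrt n\big)-F_0(z),\qquad t\in\mathbb R^q,$$
has minimizer $\hat\beta_J$ and minimum $-\Lambda$ whenever the MLE exists. Fix $t$ and put
$$\delta=(I-KD)\,\Xi t/\sqrt n.$$
Then $B^\top D\delta=0$, and the infimum defining $\Phi_n(t)$ is over the affine space $z+\delta+\operatorname{range}(B)$.

Given $B$, each $\delta_i$ is centered Gaussian with variance $O(1/n)$, because $(KD^2K)_{ii}\le(KDK)_{ii}=K_{ii}\le C$. Hence $\sum_i|\delta_i|^3=o_P(1)$, and in particular $\max_i|\delta_i|=o_P(1)$. When $\max_i|\delta_i|\le1/2$, define
$$\tilde z_i=z_i+\log\frac{1+(1-u_i)\delta_i}{1-u_i\delta_i}=z_i+\delta_i+O(\delta_i^2).$$
Since $D_{ii}=u_i(1-u_i)$, we have $\nabla F_0(\tilde z)=u+D\delta$, which is orthogonal to $\operatorname{range}(B)$. So for every $z'\in z+\delta+\operatorname{range}(B)$, convexity and $\rho''\le1/4$ give
$$F_0(z')\ge F_0(\tilde z)+\nabla F_0(\tilde z)\cdot(z+\delta-\tilde z)\ge F_0(z+\delta)-\tfrac18|z+\delta-\tilde z|^2.$$
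The last term is $O(\sum_i\delta_i^4)=o_P(1)$. Thus $z+\delta$ attains the infimum up to $o_P(1)$.

Since $\rho'''$ is bounded, Taylor's formula now yields
$$\Phi_n(t)=\frac{u\cdot\Xi t}{\sqrt n}+\frac{(\Xi t)^\top R\,\Xi t}{2n}+o_P(1)=r\,N_n\cdot t+\frac{\tau_n}2|t|^2+o_P(1).$$
Here $N_n=\Xi^\top u/|u|$ has law $N(0,I_q)$ and is independent of $B$. The second equality uses that the quadratic term has conditional variance $O(1/n)$.

**Matching variances.** Apply the convexity lemma to $(\Phi_n(t)-rN_n\cdot t)/\tau_n$. It shows that the last approximation is uniform on compact sets. The approximating quadratic has curvature at least $c$, and its minimizer $-rN_n/\tau_n$ is bounded in probability. By convexity, with probability tending to one the minimizer of $\Phi_n$ lies within any fixed distance of that point. Therefore
$$\hat\beta_J=-\frac r{\tau_n}N_n+o_P(1),\qquad2\Lambda=\frac{r^2}{\tau_n}|N_n|^2+o_P(1).$$

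The variables $r/\tau_n$ are positive, bounded and independent of $N_n$. Let $\vartheta$ be any subsequential weak limit, taken independent of $Z$. By part (c), $\vartheta Z\sim N(0,\sigma_\star^2)$. So $\mathbb E\vartheta^2=\sigma_\star^2$ and $\mathbb E\vartheta^4=\sigma_\star^4$, which forces $\vartheta=\sigma_\star$. Hence $r/\tau_n\to\sigma_\star$ in probability, and
$$2\Lambda=r\sigma_\star|N_n|^2+o_P(1)\ \Rightarrow\ \frac{\kappa\sigma_\star^2}{\lambda_\star}\,\chi_q^2.\qquad∎$$
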